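\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\IT}{\mathrm{IT}}
\newcommand{\IN}{\mathrm{IN}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\hk}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}
\title{Infinite independence and regularity of higher order}
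\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\in\N\cup\{\infty\}$ we introduce $\IT^{[d]}$-tuples. Any neighborhoods
of such a tuple have one infinite independence set which contains, for
arbitrarily large finite sets of generators, all sums of at most $d$
generators. We prove that for a minimal system, every tuple in almost every
fibre over the maximal factor of order $d$ is an $\IT^{[d]}$-tuple. Hence a
minimal system without essential $\IT^{[d]}$-tuples of length $k+1$ is almost
everywhere at most $k$-to-one over this factor, and has at most $k$ ergodic
measures. For $k=1$ this weakens the hypothesis and strengthens the conclusion
of Qiu's theorem on $\IN^{[d]}$-pairs. Moreover, a minimal system is $d$-step
almost automorphic if and only if some point lies in no nontrivial
$\IT^{[d]}$-pair.

The method also answers a question of Qiu and Yu on saturation along arithmetic
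progressions, and proves a conjecture of Huang, Lian, Shao and Ye on minimal
actions of amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

Except in the appendix, a \emph{system} $(X,T)$ consists of a compact metric
space $(X,\rho)$ and a homeomorphism $T$ of $X$.

\medskip

Every minimal system has a largest factor $X_d$ that is an inverse limit of
$d$-step nilsystems, its \emph{maximal factor of order $d$}. By the work of
Host, Kra and Maass \cite{HKM} and of Shao and Ye \cite{SY}, the fibres of
$\pi_d:X\to X_d$ are the classes of the regionally proximal relation of order
$d$. The factor $X_1$ is the maximal equicontinuous factor, and the inverse
limit $X_\infty$ of the $X_d$ was studied in \cite{DDMSY}.

\medskip

The size of these fibres is tied to combinatorial independence in the sense of
Kerr and Li \cite{KL}. In order one there are two theories. Arbitrarily large
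finite independence sets define IN-pairs, whose absence is nullness. Infinite
independence sets define IT-pairs, whose absence is the strictly weaker property
of tameness. A minimal null system is an almost one-to-one extension of $X_1$
\cite{HLSY03}, and so is a minimal tame system \cite{H06,KL,G18}. Fuhrmann,
Glasner, J\"ager and Oertel \cite{FGJO} proved that in the tame case the
extension is also \emph{regular}: almost every fibre is a singleton. Following
\cite{HLSY21}, Liu, Xu and Zhang \cite{LXZ} showed that all tuples in almost
every fibre of $\pi_1$ are IT-tuples.

In higher order, the results known to us concern finite independence sets. Dong,
Donoso, Maass, Shao and Ye \cite{DDMSY} considered $\Ind_{fip}$-pairs, defined by
arbitrarily long finite IP-sets, and proved that $\pi_\infty$ is almost
one-to-one if all such pairs are trivial. Qiu \cite{Q} defined
$\IN^{[d]}$-pairs by finite unions of $\IP_d$-sets, and proved that $\pi_d$ is
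almost one-to-one if all $\IN^{[d]}$-pairs are trivial. Qiu and Yu \cite{QY} then
showed that without essential $\Ind_{fip}$-tuples of length $k+1$, almost every
fibre of $\pi_\infty$ has at most $k$ points. In particular they obtained the
unique ergodicity asked for in \cite{DDMSY,Q}.

\medskip

These theorems are higher order versions of the theory of null systems. Does the
theory of tame systems have a higher order version as well?

We show that it does. Call a set of integers \emph{$d$-rich} if, for every $p$,
it contains all nonempty sums of at most $d$ terms, repetitions allowed, from
some $p$ integers for which these sums are distinct and nonzero. A tuple is an
\emph{$\IT^{[d]}$-tuple} if any neighborhoods of its entries have a $d$-rich
independence set (Definition \ref{def-IT}). Such a set contains infinitely many
disjoint $\IP_d$-sets, so an $\IT^{[d]}$-pair is both an $\IN^{[d]}$-pair and an
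IT-pair.

Let $(X,T)$ be minimal and $d\in\N\cup\{\infty\}$. We prove that \emph{over a
dense $G_\delta$ subset of $X_d$ of full measure, every tuple in a fibre of
$\pi_d$ is an $\IT^{[d]}$-tuple} (Theorem \ref{fibres}). It follows that
\emph{if there is no essential $\IT^{[d]}$-tuple of length $k+1$, then $\pi_d$ is
regular $j$-to-one for some $j\le k$, and $X$ has at most $j$ ergodic measures}
(Theorem \ref{structure}). We also obtain a necessary and sufficient condition:
\emph{$\pi_d$ is almost one-to-one if and only if some point belongs to no
nontrivial $\IT^{[d]}$-pair} (Theorem \ref{iff}).

The case $k=1$ of Theorem \ref{structure} contains Qiu's theorem, and the case
$d=\infty$ contains that of Qiu and Yu. For $d=1$, Theorems \ref{fibres} and
\ref{structure} are the results of \cite{LXZ} for $\Z$-actions. For each
$d\geq2$ there is a system which satisfies our hypothesis with $k=1$ and none of
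the earlier hypotheses, whatever the length of the tuples (Example \ref{ex1}).
For $d\ge 2$, the finite sets of generators cannot be replaced by one infinite
set (Example \ref{ex2}).

\medskip

The method has two further consequences. Glasner, Huang, Shao, Weiss and Ye
\cite{GHSWY} proved that a residual set of points is saturated along arithmetic
progressions. We show that this holds almost everywhere for each ergodic measure
(Theorem \ref{AP}), which answers \cite[Question 1.3]{QY}. In order one, our
argument applies to any countable group acting minimally with an invariant
measure (Theorem \ref{groups}). This removes the local Bronstein assumption made
for such actions in \cite{LXZ}, and proves \cite[Conjecture 1]{HLSY21} for all
amenable groups.

\medskip

The proof takes place in the Host--Kra factor of an ergodic measure, which may be
much larger than $X_d$. We show that positivity of certain multiple ergodic
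averages depends only on the \emph{closed supports} of the conditional
expectations on this factor, and that for open sets these supports are controlled
by $\pi_d$. Several ideas come from earlier work. That an overlap of positive
measure should yield infinite independence is the insight of \cite{FGJO}.
Encoding many patterns by additional dimensions, and changing one coordinate at a
time, are devices used for cubes in \cite{DDMSY,Q,QY}. The support of the graph
of the Kronecker factor map was determined by Liu \cite{L26}, and Lemma
\ref{slices} plays the same role in higher order. Lemma \ref{one-step} should be
compared with Kousek's simultaneous recurrence theorem for open subsets of
pro-nilsystems \cite[Theorem B]{K26}. In our lemma the initial sets need only be
measurable, which allows it to be iterated.

\medskip

Section 2 contains the definitions and the results we quote. Section 3 gives a
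criterion for multiple recurrence, which is used in Section 4 to construct
independence sets. The structure theorems and the examples are in Section 5.
General groups are treated in Appendix \ref{app}.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $[N]=\{1,\ldots,N\}$. Functions are real valued,
and invariant measures are Borel probability measures.

\subsection{Topological dynamical systems}

We use the following standard facts, valid for any acting group; see \cite{A}.
A nonempty closed subsemigroup of an enveloping semigroup contains an idempotent.
The enveloping semigroup of a distal system is a group of bijections. If $X$ is
minimal and $Z$ is distal, every point of $X\times Z$ is minimal. A distal
extension of minimal systems is open.

We also need relatively invariant measures.

\begin{theorem}[\cite{G75}]\label{RIM}
Let $\theta:\Omega\to Z$ be a distal extension of minimal actions of a countable
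group $G$ on compact metric spaces. There is a weak$^*$ continuous family
$(\sigma_z)_{z\in Z}$ of probability measures on $\Omega$ such that
$\sigma_z(\theta^{-1}(z))=1$ and $g_*\sigma_z=\sigma_{gz}$ for all $z\in Z$ and
$g\in G$.
\end{theorem}

\subsection{Regional proximality of higher order}

For $d\in\N$, a pair $(x,y)$ belongs to $\RP^{[d]}(X)$ if for each $\delta>0$ one
can find $x',y'\in X$ and $n\in\Z^d$ with $\rho(x,x')<\delta$,
$\rho(y,y')<\delta$ and
$\rho(T^{\epsilon\cdot n}x',T^{\epsilon\cdot n}y')<\delta$ for all nonzero
$\epsilon\in\{0,1\}^d$. Put $\RP^{[\infty]}(X)=\bigcap_d\RP^{[d]}(X)$.

\begin{theorem}[\cite{SY}]\label{lift}
If $(X,T)$ is minimal and $d\in\N$, then $\RP^{[d]}(X)$ is a closed invariant
equivalence relation, and
$(\theta\times\theta)\RP^{[d]}(X)=\RP^{[d]}(Y)$ for every factor map
$\theta:X\to Y$.
\end{theorem}

For minimal $X$ and $d\in\N\cup\{\infty\}$, let $\pi_d:X\to X_d=X/\RP^{[d]}(X)$ be
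the quotient map. If $e\le d$, then $\pi_e$ factors through $\pi_d$.

\subsection{Nilsystems and Host--Kra factors}\label{nil}

A \emph{$d$-step nilsystem} is a translation on a nilmanifold $G/\Gamma$, where
$G$ is a $d$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact
subgroup. An action of $\Z^p$ by translations on a nilmanifold is distal, and
each of its orbit closures is minimal and uniquely ergodic \cite{Le}.

For finite $d$, a minimal system has trivial $\RP^{[d]}$ exactly when it is an
inverse limit of minimal $d$-step nilsystems \cite{HKM,SY}. The system $X_\infty$
is an inverse limit of minimal nilsystems \cite{DDMSY}. Thus each $X_d$ has a
unique invariant measure $m_d$, which has full support. We call $\pi_d$
\emph{almost $j$-to-one} if $\{y:|\pi_d^{-1}(y)|=j\}$ is residual, and
\emph{regular $j$-to-one} if this set has full measure. The system is
\emph{$d$-step almost automorphic} if some fibre of $\pi_d$ is a singleton;
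equivalently, if $\pi_d$ is almost one-to-one \cite{HSY}.

For an ergodic measure $\mu$ on $(X,T)$ and $f\in L^\infty(\mu)$, the Host--Kra
seminorms are given by
\[
\hk{f}_1=\Big|\int f\,d\mu\Big|,\qquad
\hk{f}_{k+1}^{2^{k+1}}=\lim_{H\to\infty}\frac1H\sum_{h=1}^H
\hk{f\cdot f\circ T^h}_k^{2^k}.
\]

\begin{theorem}[\cite{HK05}; see \cite{HK18} for the topological model]\label{HK}
Let $\mu$ be ergodic and $d\in\N$. There are an inverse limit $(Z,T)$ of minimal
$d$-step nilsystems, with unique invariant measure $m$, and a Borel map
$\phi:X\to Z$ with $\phi_*\mu=m$ and $\phi T=T\phi$ almost everywhere, such that
for $f\in L^\infty(\mu)$ one has $\E(f|Z)=0$ if and only if $\hk{f}_{d+1}=0$.
\end{theorem}

\subsection{Discrete simplices}

For $p,e\in\N$ let
\[
I(p,e)=\{c\in\Z^p:\ c_1,\ldots,c_p\ge0,\ c_1+\cdots+c_p\le e\},\qquad
I_*(p,e)=I(p,e)\setminus\{0\}.
\]
For $b\in\Z^p$ put $\Sigma_e(b)=\{c\cdot b:c\in I_*(p,e)\}$. We call $b$
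\emph{$e$-proper} if $c\mapsto c\cdot b$ is injective on $I(p,e)$. The vectors
which are not $e$-proper lie in finitely many hyperplanes.

\begin{definition}
Let $d\in\N\cup\{\infty\}$. A set $F\subset\Z$ is \emph{$d$-rich} if for all
$p,e\in\N$ with $e\le d$ there is an $e$-proper $b\in\Z^p$ with
$\Sigma_e(b)\subset F$.
\end{definition}

We shall use the multidimensional Szemer\'edi theorem in its finite form.

\begin{theorem}[\cite{FK}]\label{Sz}
For every finite $I\subset\Z^p$ and $\eta>0$ there is $Q\in\N$ such that each
subset of $[Q]^p$ with at least $\eta Q^p$ elements contains $u+tI$ for some
$u\in\Z^p$ and $t\in\N$.
\end{theorem}

\subsection{Independence}

A set $F\subset\Z$ is an \emph{independence set} for subsets $U_1,\ldots,U_r$ of
$X$ if $\bigcap_{n\in F'}T^{-n}U_{s(n)}\ne\emptyset$ for each nonempty finite
$F'\subset F$ and each $s:F'\to[r]$. Subsets and translates of independence sets
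are independence sets.

\begin{definition}\label{def-IT}
Let $d\in\N\cup\{\infty\}$. A tuple $(x_1,\ldots,x_r)\in X^r$ is an
\emph{$\IT^{[d]}$-tuple} if $(U_1,\ldots,U_r)$ has a $d$-rich independence set
whenever $U_i$ is a neighborhood of $x_i$ for each $i$. A tuple is
\emph{essential} if its entries are pairwise distinct. Essential pairs are also
called \emph{nontrivial}.
\end{definition}

The earlier notions differ in the independence sets required. For IT-tuples one
asks for an infinite set. For $\Ind_{fip}$-tuples one asks, for each $e$, for an
$\IP_e$-set $\{\epsilon\cdot b:0\ne\epsilon\in\{0,1\}^e\}$. For
$\IN^{[d]}$-pairs one asks, for each $k$, for a union of $k$ $\IP_d$-sets. To
exclude degenerate choices, the sums involved are understood to be distinct and
nonzero.

\begin{remark}\label{basic}
The $\IT^{[d]}$-tuples of length $r$ form a closed
$T\times\cdots\times T$-invariant set, and factor maps send $\IT^{[d]}$-tuples to
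$\IT^{[d]}$-tuples. An $\IT^{[d]}$-tuple is an $\IT^{[e]}$-tuple for $e\le d$.
The $\IT^{[1]}$-tuples are the IT-tuples, and $\IT^{[\infty]}$-tuples are
$\Ind_{fip}$-tuples. For finite $d$, cutting a $d$-proper vector in $\Z^{kd}$
into $k$ blocks shows that $\IT^{[d]}$-pairs are $\IN^{[d]}$-pairs.
\end{remark}

The first assertion below is noted in \cite{Q}. We include a proof.

\begin{lemma}\label{easy}
For $d\in\N$, every $\IN^{[d]}$-pair belongs to $\RP^{[d]}(X)$. Hence, if $X$ is
minimal and $d\in\N\cup\{\infty\}$, every $\IT^{[d]}$-tuple lies in one fibre of
$\pi_d$.
\end{lemma}

\begin{proof}
Let $(x_0,x_1)$ be an $\IN^{[d]}$-pair, let $\delta>0$, and let $U_i$ be the open
ball of radius $\delta/2$ about $x_i$. Choose $k$ such that $X$ is covered by
$k-1$ sets of diameter less than $\delta$. Take an independence set $F$ which is
the union of $k$ $\IP_d$-sets, generated by $b^{(1)},\ldots,b^{(k)}$, and let
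$q_i$ be the sum of the entries of $b^{(i)}$. For each $i$ choose $w_i$ with
$T^{q_i}w_i\in U_1$ and $T^nw_i\in U_0$ for $n\in F\setminus\{q_i\}$. There are
$i\ne j$ with $\rho(w_i,w_j)<\delta$.

Put $x'=T^{q_i}w_j\in U_0$, $y'=T^{q_i}w_i\in U_1$ and $n=-b^{(i)}$. The pair
$(T^{\epsilon\cdot n}x',T^{\epsilon\cdot n}y')$ equals $(w_j,w_i)$ for
$\epsilon=(1,\ldots,1)$, and lies in $U_0\times U_0$ for all other nonzero
$\epsilon$. So $(x_0,x_1)\in\RP^{[d]}(X)$. The second assertion now follows from
Remark \ref{basic}.
\end{proof}

\section{Multiple recurrence along simplices}\label{sec-rec}

In this section $\mu$ is an ergodic measure on $(X,T)$, the integers $d,p\in\N$
are fixed, and $I=I(p,d+1)$. Let $\phi:X\to Z$ and $m$ be given by Theorem
\ref{HK}.

For a Borel set $A\subset X$, let $f_A:Z\to[0,1]$ be a Borel version of
$\E(1_A|Z)$, so that $\phi_*(\mu|_A)=f_A\,m$. Let $S(A)$ be the support of this
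measure:
\[
S(A)=\{z\in Z:\mu(A\cap\phi^{-1}V)>0\text{ for every open }V\ni z\}.
\]
This set is closed, $m(S(A))\ge\mu(A)$, and $S(X)=Z$. For a \emph{continuous}
function $D\ge0$ on $Z$,
\begin{equation}\label{support}
\int_{S(A)}D\,dm>0\quad\Longrightarrow\quad\int f_AD\,dm>0,
\end{equation}
since $D$ is then positive on an open set which meets $S(A)$.

Let $\A\cong\Z^{p+1}$ be the group of affine functions $\ell(c)=a+c\cdot n$ with
$a\in\Z$ and $n\in\Z^p$. It acts on $X^I$ and on $Z^I$ by
\[
(T_\ell w)_c=T^{\ell(c)}w_c\qquad(c\in I).
\]
Let $\Omega\subset Z^I$ be the orbit closure of a diagonal point. It contains the
whole diagonal, since $Z$ is minimal. It is an inverse limit of orbit closures of
commuting translations on nilmanifolds. By Subsection \ref{nil}, $(\Omega,\A)$ is
minimal, distal and uniquely ergodic. Let $\sigma$ be its invariant measure.

\begin{lemma}\label{limit}
For Borel sets $A_c\subset X$, $c\in I$,
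\[
\lim_{N\to\infty}\frac1{N^p}\sum_{n\in[N]^p}
\mu\Big(\bigcap_{c\in I}T^{-c\cdot n}A_c\Big)
=\int\prod_{c\in I}f_{A_c}(w_c)\,d\sigma(w).
\]
\end{lemma}

\begin{proof}
Let $\nu_N$ be the average over $n\in[N]^p$ of the images of $\mu$ under
$x\mapsto(T^{c\cdot n}x)_{c\in I}$, and let $\nu$ be the weak$^*$ limit of a
subsequence. Then $\nu$ is $\A$-invariant. All marginals of $\nu_N$ and of $\nu$
equal $\mu$. Hence, by approximation in $L^1(\mu)$, the convergence extends to
the integrals of $\prod_cg_c(w_c)$ for bounded Borel functions $g_c$. The same
reasoning applies to $(Z,m)$, where the only possible limit is $\sigma$. Thus
\begin{equation}\label{limZ}
\lim_{N\to\infty}\frac1{N^p}\sum_{n\in[N]^p}\int\prod_cg_c(T^{c\cdot n}z)\,dm(z)
=\int\prod_cg_c(w_c)\,d\sigma(w)
\end{equation}
for bounded Borel functions $g_c$ on $Z$.

Write $1_{A_c}=f_{A_c}\circ\phi+(1_{A_c}-f_{A_c}\circ\phi)$. By \eqref{limZ} and
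Theorem \ref{HK}, it suffices to prove the following: if $g_{c'}$, $c'\in I$, are
Borel functions on $X$ bounded by $1$ and $\hk{g_c}_{d+1}=0$ for one $c\in I$,
then $\int\prod_{c'}g_{c'}(w_{c'})\,d\nu=0$. We use the Cauchy--Schwarz
complexity argument of Green and Tao \cite{GT}.

For $c'\in I$ put $c'_0=d+1-(c'_1+\cdots+c'_p)$. Consider the affine functions
\[
c'\mapsto c'_i-j\qquad(0\le i\le p,\quad 0\le j<c_i).
\]
There are $c_0+\cdots+c_p=d+1$ of them. All are positive at $c$, and at least one
equals $1$ at $c$. List them as $\ell_1,\ldots,\ell_{d+1}$ with $\ell_1(c)=1$,
and put $a_k=\ell_k(c)$. If $c'\in I\setminus\{c\}$, then $0\le c'_i<c_i$ for
some $0\le i\le p$, so some $\ell_k$ vanishes at $c'$. Therefore
$\prod_{c'\ne c}g_{c'}(w_{c'})=F_1\cdots F_{d+1}$, where $|F_k|\le1$ and $F_k$ is
$T_{\ell_k}$-invariant. The next claim finishes the proof.

\medskip
\noindent{\bf Claim.}
Let $1\le k\le d+1$, let $f$ be a bounded Borel function on $X$, and for $j\le k$
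let $F_j$ be a $T_{\ell_j}$-invariant Borel function with $|F_j|\le1$. Then
\[
\Big|\int f(w_c)F_1\cdots F_k\,d\nu\Big|^{2^k}\le a_1\cdots a_k\,\hk{f}_k^{2^k}.
\]

For $k=1$, average over the powers of $T_{\ell_1}$. Since $a_1=1$ and $\mu$ is
ergodic, the integral equals $\int f\,d\mu\int F_1\,d\nu$.

For $k>1$ put $\Phi=f(w_c)F_1\cdots F_{k-1}$ and $R=T_{\ell_k}$. By the
Cauchy--Schwarz inequality and the mean ergodic theorem,
\[
\Big|\int\Phi F_k\,d\nu\Big|^2\le
\lim_{H\to\infty}\frac1H\sum_{h=1}^H\int\Phi\cdot\Phi\circ R^h\,d\nu .
\]
The last integrand is the product of $(f\cdot f\circ T^{a_kh})(w_c)$ and the
functions $F_j\cdot F_j\circ R^h$, $j<k$. The latter are $T_{\ell_j}$-invariant
because $\A$ is abelian. Jensen's inequality and the case $k-1$ give
\[
\Big|\int\Phi F_k\,d\nu\Big|^{2^k}\le a_1\cdots a_{k-1}
\limsup_{H\to\infty}\frac1H\sum_{h=1}^H\hk{f\cdot f\circ T^{a_kh}}_{k-1}^{2^{k-1}}.
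\]
The terms are nonnegative, so the sum is at most
$\sum_{h=1}^{a_kH}\hk{f\cdot f\circ T^h}_{k-1}^{2^{k-1}}$. Hence the upper limit
is at most $a_k\hk{f}_k^{2^k}$.
\end{proof}

\begin{lemma}\label{continuous}
Let $c\in I$, and let $g_{c'}:Z\to[0,1]$ be Borel for $c'\in I\setminus\{c\}$.
There is a continuous $D:Z\to[0,1]$ such that
\[
\int g(w_c)\prod_{c'\ne c}g_{c'}(w_{c'})\,d\sigma(w)=\int gD\,dm
\]
for every bounded Borel function $g$ on $Z$.
\end{lemma}

\begin{proof}
Let $\ell\in\A$ act on $Z$ as $T^{\ell(c)}$. Then $w\mapsto w_c$ is a distal
extension $\Omega\to Z$ of minimal $\A$-systems. Let $(\sigma_z)$ be given by
Theorem \ref{RIM}. The measure $\int\sigma_z\,dm(z)$ is $\A$-invariant, so it
equals $\sigma$. The identity therefore holds with
\[
D(z)=\int\prod_{c'\ne c}g_{c'}(w_{c'})\,d\sigma_z(w).
\]
This function is continuous if all the $g_{c'}$ are.

Fix $z\in Z$ and $c'\ne c$, and let $\tau$ be the $c'$-marginal of $\sigma_z$.
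Using a coordinate in which $c$ and $c'$ differ, choose $\ell\in\A$ with
$\ell(c)=0$ and $a:=\ell(c')\in[d+1]$. Then $T_\ell$ preserves $\sigma_z$, so
$T^a$ preserves $\tau$. By unique ergodicity of $Z$ we have
$\frac1a\sum_{i=0}^{a-1}T^i_*\tau=m$, and thus $\tau\le(d+1)m$.

Consequently, if $\widetilde D$ is defined in the same way from continuous
functions $\widetilde g_{c'}:Z\to[0,1]$, then
\[
\sup_{z\in Z}|D(z)-\widetilde D(z)|\le(d+1)\sum_{c'\ne c}
\|g_{c'}-\widetilde g_{c'}\|_{L^1(m)}.
\]
So $D$ is a uniform limit of continuous functions.
\end{proof}

\begin{lemma}\label{recurrence}
If $L\subset Z$ is Borel and $m(L)>0$, then $\sigma(L^I)>0$.
\end{lemma}

\begin{proof}
This is the usual averaging argument of Varnavides. Take $Q$ from Theorem
\ref{Sz} for $I$ and $\eta=m(L)/2$, and put
$\gamma(n)=m(\bigcap_{c\in I}T^{-c\cdot n}L)$. Fix $n\in\N^p$. The set
$\{u\in[Q]^p:T^{u\cdot n}z\in L\}$ has average size $2\eta Q^p$, so it has at
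least $\eta Q^p$ elements for a set of $z$ of measure at least $\eta$. For these
$z$ it contains some $u+tI$, and necessarily $u\in[Q]^p$ and $t\le Q$. Hence
$\eta\le Q^p\sum_{t=1}^Q\gamma(tn)$. Summing over $n\in[N]^p$ gives
\[
\eta N^p\le Q^{p+1}\sum_{n\in[QN]^p}\gamma(n).
\]
By \eqref{limZ}, $\sigma(L^I)\ge\eta Q^{-2p-1}$.
\end{proof}

We can now prove the criterion at which this section aims.

\begin{theorem}\label{criterion}
Let $A_c\subset X$, $c\in I$, be Borel sets. Suppose that
$m\big(\bigcap_{c\in I}T^{-\ell(c)}S(A_c)\big)>0$ for some $\ell\in\A$. Then
\[
\Big\{n\in\N^p:\mu\Big(\bigcap_{c\in I}T^{-c\cdot n}A_c\Big)>0\Big\}
\]
has positive lower density along the cubes $[N]^p$.
\end{theorem}

\begin{proof}
Put $L=\bigcap_cT^{-\ell(c)}S(A_c)$. Then $T_\ell(L^I)\subset\prod_cS(A_c)$. By
Lemma \ref{recurrence} and the invariance of $\sigma$,
\[
\int\prod_{c\in I}1_{S(A_c)}(w_c)\,d\sigma(w)>0.
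\]
Replace the functions $1_{S(A_c)}$ by $f_{A_c}$, one at a time. By Lemma
\ref{continuous}, each replacement changes an integral $\int_{S(A_c)}D\,dm$ into
$\int f_{A_c}D\,dm$, where $D\ge0$ is continuous. By \eqref{support}, the
integral stays positive. Thus the limit in Lemma \ref{limit} is positive, and the
assertion follows.
\end{proof}

\section{Independence and the maximal factor of order $d$}

To apply Theorem \ref{criterion} to open sets, we have to compare the sets $S(U)$
with the topological factor $X_d$. The first lemma is closely related to the
description of $\RP^{[d]}$ by Nil$_d$ Bohr$_0$-sets in \cite{HSY}. For $d=1$ see
also \cite{L26}.

\begin{lemma}\label{slices}
Let $d\in\N$, let $(X,T)$ be minimal, and let $(Z,T)$ be an inverse limit of
minimal $d$-step nilsystems. Let $J\subset X\times Z$ be a minimal set and put
$J_x=\{z:(x,z)\in J\}$. If $(x,x')\in\RP^{[d]}(X)$, then $J_x=J_{x'}$.
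\end{lemma}

\begin{proof}
Let $E$ be the enveloping semigroup of $X\times Z$; it acts on both $X$ and $Z$.
The set $E_x=\{q\in E:qx=x\}$ is a closed subsemigroup, and $qJ_x\subset J_x$ for
$q\in E_x$.

Let $z_1,\ldots,z_k\in J_x$. The orbit closure $M$ of $(x,z_1,\ldots,z_k)$ in
$X\times Z^k$ is minimal, because $Z^k$ is distal. By Theorem \ref{lift}, there
is a pair $((x,\zeta),(x',\zeta'))\in\RP^{[d]}(M)$. Since $\RP^{[d]}(Z)$ is
trivial, projection to each copy of $Z$ gives $\zeta=\zeta'$. Write
$(x,\zeta)=(qx,qz_1,\ldots,qz_k)$ with $q\in E$. Then $q\in E_x$, and
$(x',\zeta)\in M$ shows that $qz_i\in J_{x'}$ for all $i$.

Thus the closed sets $\{q\in E_x:qz\in J_{x'}\}$, $z\in J_x$, have the finite
intersection property. So there is $q\in E_x$ with $qJ_x\subset J_{x'}$. The
closed semigroup $E_xq$ contains an idempotent $q'q$, with $q'\in E_x$. Since $E$
acts on $Z$ as a group of bijections, $q$ and $q'$ are mutually inverse on $Z$.
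Hence
\[
J_x=qq'J_x\subset qJ_x\subset J_{x'}.
\]
The other inclusion follows by symmetry.
\end{proof}

For the rest of this section, $(X,T)$ is minimal and $\mu$ is an ergodic measure
on it.

\begin{lemma}\label{shadow}
Let $d\in\N$ and define $S(\cdot)$ as in Section \ref{sec-rec}. If $W\subset X$
is Borel, $U\subset X$ is open and $\pi_d(W)\subset\pi_d(U)$, then
$S(W)\subset S(U)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the image of $\mu$ under $x\mapsto(x,\phi(x))$, and let
$J\subset X\times Z$ be its support. Since $\lambda$ is ergodic, $J$ has a dense
orbit. Every point of $X\times Z$ is minimal, so $J$ is a minimal set.

For $\mu$-almost every $x\in W$ we have $(x,\phi(x))\in J$. Given such an $x$,
choose $x'\in U$ with $\pi_d(x')=\pi_d(x)$. By Lemma \ref{slices},
$(x',\phi(x))\in J$. So for every open $V\ni\phi(x)$,
\[
\mu(U\cap\phi^{-1}V)=\lambda(U\times V)>0.
\]
This means that $\phi(x)\in S(U)$. Thus $\phi_*(\mu|_W)$ is carried by the closed
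set $S(U)$.
\end{proof}

\begin{lemma}\label{one-step}
Let $d,k,l,B\in\N$, and let $W_1,\ldots,W_l\subset X$ be Borel sets of positive
measure. For $j\in[l]$ and $c\in I_*(k,d)$, let $U_{j,c}$ be an open set with
$\pi_d(W_j)\subset\pi_d(U_{j,c})$. Then there is a $d$-proper $b\in\N^k$, with
all entries larger than $B$, such that
\[
\mu\Big(W_j\cap\bigcap_{c\in I_*(k,d)}T^{-c\cdot b}U_{j,c}\Big)>0
\qquad\text{for every }j\in[l].
\]
\end{lemma}

\begin{proof}
Put $p=l+k$ and $I=I(p,d+1)$. If $u_1,\ldots,u_l$ is the standard basis of
$\Z^l$, then $(u_j,c)\in I$ for all $c\in I(k,d)$. Set
\[
A_{(u_j,0)}=W_j,\qquad A_{(u_j,c)}=U_{j,c}\quad(c\in I_*(k,d)),
\]
and assign the set $X$ to the remaining points of $I$.

Each $S(W_j)$ has positive measure. By ergodicity of $m$, there are integers
$t_1,\ldots,t_l$ such that $L=\bigcap_jT^{-t_j}S(W_j)$ has positive measure. Let
$\ell(v)=t_1v_1+\cdots+t_lv_l$ for $v\in\Z^p$, so that $\ell(u_j,c)=t_j$. By
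Lemma \ref{shadow}, $L\subset T^{-\ell(v)}S(A_v)$ for every $v\in I$.

By Theorem \ref{criterion}, the set of $(a,b)\in\N^l\times\N^k$ with
\[
\mu\Big(\bigcap_{j=1}^lT^{-a_j}
\Big(W_j\cap\bigcap_{c\in I_*(k,d)}T^{-c\cdot b}U_{j,c}\Big)\Big)>0
\]
has positive lower density. Finitely many hyperplanes have density zero. So we
can choose $(a,b)$ in this set such that $b$ is $d$-proper and all its entries
exceed $B$.
\end{proof}

\begin{theorem}\label{local}
Let $d\in\N\cup\{\infty\}$, let $U_1,\ldots,U_r\subset X$ be open, and let $W$ be
a Borel set with $\mu(W)>0$ and $\pi_d(W)\subset\bigcap_i\pi_d(U_i)$. There is a
$d$-rich set $F\subset\N$ such that
\[
\mu\Big(W\cap\bigcap_{n\in F'}T^{-n}U_{s(n)}\Big)>0
\]
for every finite $F'\subset F$ and every $s:F'\to[r]$.
\end{theorem}

\begin{proof}
We construct finite sets $\emptyset=F_0\subset F_1\subset\cdots\subset\N$ such
that
\[
W_s=W\cap\bigcap_{n\in F_k}T^{-n}U_{s(n)}
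\]
has positive measure for every $s:F_k\to[r]$.

Suppose that $F_{k-1}$ is given, and let $e=\min\{k,d\}$. Since $\pi_e$ factors
through $\pi_d$ and $W_s\subset W$, we have $\pi_e(W_s)\subset\pi_e(U_i)$ for all
$s:F_{k-1}\to[r]$ and all $i$. Apply Lemma \ref{one-step} in order $e$, with $j$
running over all pairs $(s,t)$ of maps $s:F_{k-1}\to[r]$ and
$t:I_*(k,e)\to[r]$, and with
\[
W_{(s,t)}=W_s,\qquad U_{(s,t),c}=U_{t(c)}.
\]
We obtain an $e$-proper $b\in\N^k$, whose entries exceed all elements of
$F_{k-1}$, such that $W_s\cap\bigcap_cT^{-c\cdot b}U_{t(c)}$ has positive measure
for all $s$ and $t$. Then $F_k=F_{k-1}\cup\Sigma_e(b)$ has the required property.

A subvector of an $e$-proper vector is $e'$-proper for all $e'\le e$. Hence
$F=\bigcup_kF_k$ is $d$-rich.
\end{proof}

Here is the main result of the section.

\begin{theorem}\label{fibres}
Let $(X,T)$ be a minimal system and $d\in\N\cup\{\infty\}$. There is an invariant
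dense $G_\delta$ set $Y_0\subset X_d$ with $m_d(Y_0)=1$ such that, for every
$y\in Y_0$, every finite tuple of points of $\pi_d^{-1}(y)$ is an
$\IT^{[d]}$-tuple.
\end{theorem}

\begin{proof}
Fix a countable base of $X$. The sets $\bigcap_{i=1}^r\pi_d(V_i)$, where
$r\in\N$ and $V_1,\ldots,V_r$ are basic open sets, form a countable family of
$F_\sigma$ sets. Remove from $X_d$ those which have measure zero, together with
all their images under powers of $T$. The remaining set $Y_0$ is an invariant
$G_\delta$ set of full measure, and hence it is dense.

Let $y\in Y_0$, let $x_1,\ldots,x_r\in\pi_d^{-1}(y)$, and let $V_i$ be a basic
neighborhood of $x_i$. The set $C=\bigcap_i\pi_d(V_i)$ contains $y$, so
$m_d(C)>0$. Since $(\pi_d)_*\mu=m_d$, Theorem \ref{local} applies to
$W=\pi_d^{-1}(C)$. It gives a $d$-rich independence set for $(V_1,\ldots,V_r)$.
\end{proof}

Qiu \cite{Q} showed that a minimal point of $X\times X$ which lies in
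$\RP^{[d]}(X)$ is an $\IN^{[d]}$-pair. This extends as follows.

\begin{cor}\label{open}
Let $(X,T)$ be minimal, $d\in\N\cup\{\infty\}$ and $\mathbf{x}\in X^r$. Suppose
that $\mathbf{x}$ is a minimal point of $T\times\cdots\times T$, or that $\pi_d$
is open. Then $\mathbf{x}$ is an $\IT^{[d]}$-tuple if and only if its entries lie
in one fibre of $\pi_d$.
\end{cor}

\begin{proof}
One direction is Lemma \ref{easy}. Conversely, let the entries lie in one fibre.
The orbit closure of $\mathbf{x}$ projects onto $X_d$, so it contains a tuple
over a point of $Y_0$. If $\mathbf{x}$ is minimal, it belongs to the orbit
closure of that tuple. If $\pi_d$ is open, the fibres vary continuously, so
$\mathbf{x}$ is a limit of tuples over points of $Y_0$. In both cases Theorem
\ref{fibres} and Remark \ref{basic} apply.
\end{proof}

Question 1.3 of \cite{QY} asks whether the next statement holds for the fibres of
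$\pi_\infty$. We obtain it for the larger fibres of $\pi_d$.

\begin{theorem}\label{AP}
Let $(X,T)$ be minimal and $\mu$ ergodic. For $\mu$-almost every $x$ and every
$d\in\N$,
\[
\big(\pi_d^{-1}(\pi_d(x))\big)^{d+1}\subset
\overline{\{(T^nx,T^{2n}x,\ldots,T^{(d+1)n}x):n\in\N\}}.
\]
\end{theorem}

\begin{proof}
Fix $d$ and sets $V_1,\ldots,V_{d+1}$ from a countable base. Let $W$ be the Borel
set of those $x$ with $\pi_d(x)\in\bigcap_i\pi_d(V_i)$ for which no $n\in\N$
satisfies $T^{in}x\in V_i$ for all $i$. Suppose that $\mu(W)>0$. By Lemma
\ref{shadow}, $S(W)\subset S(V_i)$ for all $i$. Theorem \ref{criterion}, with
$p=1$ and $\ell=0$, gives $n\in\N$ with
$W\cap\bigcap_iT^{-in}V_i\ne\emptyset$. This contradicts the definition of $W$.
So $\mu(W)=0$, and the assertion holds outside the union of these countably many
null sets.
\end{proof}

\section{The structure of minimal systems without essential
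\texorpdfstring{$\IT^{[d]}$}{IT[d]}-tuples}

We now derive the structure theorems, and then compare them with earlier results
by means of two examples.

\begin{theorem}\label{structure}
Let $(X,T)$ be a minimal system, $d\in\N\cup\{\infty\}$ and $k\in\N$. Suppose
that $X$ has no essential $\IT^{[d]}$-tuple of length $k+1$. Then there are
integers $1\le j'\le j\le k$ such that
\begin{enumerate}
\item $\pi_d$ is regular $j$-to-one and almost $j'$-to-one;
\item $(X,T)$ has at most $j$ ergodic measures.
\end{enumerate}
In particular, a minimal system without nontrivial $\IT^{[d]}$-pairs is a
regular, almost one-to-one extension of its maximal factor of order $d$, and is
uniquely ergodic.
\end{theorem}

\begin{proof}
Let $Y(i,\delta)$ be the set of $y\in X_d$ whose fibre contains $i$ points with
mutual distances at least $\delta$. This set is closed. Hence
\[
Y(i)=\{y:|\pi_d^{-1}(y)|\ge i\}=\bigcup_{n\in\N}Y(i,1/n)
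\]
is an invariant $F_\sigma$ set. By ergodicity it has measure $0$ or $1$. If it is
not meagre, then it has nonempty interior, and is residual by minimality. In
particular it is meagre when it is null.

By Theorem \ref{fibres}, $Y(k+1)$ is null. Let $j\le k$ be the largest $i$ for
which $Y(i)$ has full measure, and let $j'\le j$ be the largest $i$ for which
$Y(i)$ is residual. Then (1) holds.

Let $\mu_1,\ldots,\mu_l$ be distinct ergodic measures. They are mutually
singular, so they are carried by pairwise disjoint $\sigma$-compact sets
$C_1,\ldots,C_l$. Each $\pi_d(C_i)$ has full measure. Thus almost every fibre
meets all the $C_i$, and $l\le j$.
\end{proof}

An almost one-to-one extension of $X_d$ may have nontrivial $\IT^{[d]}$-pairs; by
Theorem \ref{structure}, every irregular one does. An equivalence is obtained by
imposing the hypothesis at a single point.

\begin{theorem}\label{iff}
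Let $(X,T)$ be a minimal system, $d\in\N\cup\{\infty\}$ and $k\in\N$. The
following are equivalent:
\begin{enumerate}
\item some fibre of $\pi_d$ has at most $k$ points;
\item some point of $X$ occurs in no essential $\IT^{[d]}$-tuple of length $k+1$.
\end{enumerate}
In particular, $(X,T)$ is $d$-step almost automorphic if and only if some point
belongs to no nontrivial $\IT^{[d]}$-pair.
\end{theorem}

\begin{proof}
By Lemma \ref{easy}, (1) implies (2). Suppose that (1) fails, so that
$X_d=\bigcup_nY(k+1,1/n)$. By Baire's theorem one of these closed sets has
nonempty interior. By minimality, finitely many of its images under powers of $T$
cover $X_d$. Uniform continuity of the inverse powers on $X$ gives $\delta>0$
with $X_d=Y(k+1,2\delta)$.

Let $x\in\pi_d^{-1}(Y_0)$. Its fibre contains $k+1$ points with mutual distances
at least $2\delta$, and at most one of them is at distance less than $\delta$
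from $x$. By Theorem \ref{fibres}, $x$ is the first entry of an
$\IT^{[d]}$-tuple of length $k+1$ with mutual distances at least $\delta$. The
points with this property form a closed set, by Remark \ref{basic}. It contains
the nonempty invariant set $\pi_d^{-1}(Y_0)$, so it equals $X$. Thus (2) fails.
\end{proof}

The first example shows that the hypothesis of Theorem \ref{structure} is
strictly weaker than the earlier ones. It is in the spirit of the tame nonnull
Toeplitz system of \cite{KL}.

\begin{example}\label{ex1}
For each $d\in\N$ there is a minimal system $X$ such that:
\begin{enumerate}
\item $X$ has no nontrivial $\IT^{[d]}$-pair, and hence no nontrivial
$\IT^{[\infty]}$-pair;
\item $X$ has nontrivial $\IN^{[e]}$-pairs for all $e\in\N$, and essential
$\Ind_{fip}$-tuples of all lengths;
\item if $d\ge2$, then $X$ has essential IT-tuples of all lengths.
\end{enumerate}
\end{example}

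\begin{proof}
{\bf Step 1: An extension of the odometer.}
Let $\Z_2$ be the group of $2$-adic integers. For $k\ge0$ choose a periodic
sequence $g_k:\Z\to[0,1]$, with period a power of $2$, which contains every word
of length $k+1$ over $\{0,\frac1{k+1},\ldots,1\}$. Extend $g_k$ to a locally
constant function on $\Z_2$. The formula
\[
f(2^k+2^{k+1}u)=g_k(u)\qquad(k\ge0,\ u\in\Z_2)
\]
defines a locally constant function on $\Z_2\setminus\{0\}$. Let
\[
Y=\{(z,\xi)\in\Z_2\times[0,1]^{\Z}:\xi(n)=f(z+n)\text{ whenever }z+n\ne0\}.
\]
This is a closed set, on which $T$ acts by adding $1$ to $z$ and shifting $\xi$.

Over $z\notin\Z$ there is a single point $y(z)$. Over $0$ there is one point
$y_t$ with $\xi(0)=t$ for each $t\in[0,1]$. If $z\to0$ outside $\Z$ and
$f(z)\to t$, then $y(z)\to y_t$. It follows that the points $y(z)$ are dense.
Every minimal subset projects onto $\Z_2$, and so contains all of them. Hence $Y$
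is minimal.

Let $U_i$ be a neighborhood of $y_{t_i}$ for $i\in[r]$. Every word of length
$k+1$ over $\{0,\frac1{k+1},\ldots,1\}$ equals $(f(z+2^{k+1}j))_{0\le j\le k}$
for some $z\in(2^k+2^{k+1}\Z_2)\setminus\Z$. Therefore
$P_k=2^{k+1}\{0,\ldots,k\}$ is an independence set for $(U_1,\ldots,U_r)$ for all
large $k$.

\medskip
\noindent{\bf Step 2: $Y$ has no nontrivial IT-pair.}
By Lemma \ref{easy}, the two points of such a pair have the same image in $\Z_2$.
After applying a power of $T$, they differ in $\xi(0)$. So there are disjoint
closed intervals $K_0,K_1$ such that the sets $\{\xi(0)\in K_0\}$ and
$\{\xi(0)\in K_1\}$ have an infinite independence set. In it choose distinct
$n_i$ converging to some $w\in\Z_2$, with $n_i\ne w$ for all $i$. By compactness,
for each $s\in\{0,1\}^{\N}$ there is $(z,\xi)\in Y$ with $\xi(n_i)\in K_{s(i)}$
for all $i$. If $z\ne-w$, then $\xi(n_i)$ is eventually constant. If $z=-w$, then
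$\xi(n_i)=f(n_i-w)$ for all $i$. So only countably many $s$ occur, a
contradiction.

\medskip
\noindent{\bf Step 3: A product.}
Let $\alpha$ be irrational, and let
\[
R(u_1,\ldots,u_d)=(u_1+\alpha,u_2+u_1,\ldots,u_d+u_{d-1})
\]
on $\T^d$. This is a totally minimal $d$-step nilsystem, whose maximal
equicontinuous factor is the first coordinate. Thus $\Z_2\times\T^d$ is minimal,
and $X=Y\times\T^d$ is minimal by the argument of Step 1. An $\IT^{[d]}$-pair of
$X$ projects to trivial pairs in both factors, by Step 2 and Lemma \ref{easy}.
This proves (1).

Take distinct $t_1,\ldots,t_r$, neighborhoods $U_i$ of $y_{t_i}$, a point
$u\in\T^d$ and an open set $V\ni u$. Finitely many sets $R^{-h}V$ cover $\T^d$.
Color each $n\in P_k$ by one of these $h$ with $R^{n+h}u\in V$. By van der
Waerden's theorem, as $k\to\infty$ we find arbitrarily long monochromatic
progressions $P\subset P_k$. For them $\bigcap_{n\in P}R^{-n}V\ne\emptyset$, so
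$P$ is an independence set for $(U_1\times V,\ldots,U_r\times V)$. Translating
$P$, we see that every finite subset of $\N$ has a dilate which is an
independence set. This proves (2).

Finally let $d\ge2$. Apply Lemma \ref{slices} in order one to the image of $X$ in
$\T^d\times X_1$. It shows that the projection to $\T^d$ of each fibre of
$\pi_1:X\to X_1$ contains a set $\{u_1\}\times\T^{d-1}$. So all these fibres are
infinite, and Theorem \ref{fibres} gives (3).
\end{proof}

For finite $d$, Theorem \ref{fibres} fails with $\IT^{[d+1]}$ in place of
$\IT^{[d]}$: by Lemma \ref{easy}, a minimal $(d+1)$-step nilsystem has no
nontrivial $\IT^{[d+1]}$-pair. One might still hope, for $d\ge2$, to obtain all
sums of at most $d$ terms from one infinite sequence. Such a set of sums contains
a set $\{a,a'\}+B$ with $a\ne a'$ and $B$ infinite. The second example rules this
out.

\begin{example}\label{ex2}
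Let $T(u,v)=(u+\alpha,v+h(u))$ be a skew product on $\T^2$ which is minimal but
not uniquely ergodic \cite{F61}. By Theorem \ref{structure}, it has nontrivial
$\IT^{[\infty]}$-pairs. However, if $x_0\ne x_1$, then sufficiently small
neighborhoods of $x_0$ and $x_1$ have no independence set $\{a,a'\}+B$ with
$a\ne a'$ and $B$ infinite.
\end{example}

\begin{proof}
Use a translation invariant metric, and let $U_i$ be the closed ball of radius
$\delta<\rho(x_0,x_1)/4$ about $x_i$. Suppose that $\{0,b\}+B$ is an independence
set, where $b\ne0$ and $B$ is infinite. Put $W_i=U_0\cap T^{-b}U_i$. If
$w\in W_0$ and $w'\in W_1$ had the same first coordinate, then
$\rho(T^bw,T^bw')=\rho(w,w')\le2\delta$, and so $\rho(x_0,x_1)\le4\delta$. Hence
the first projections of $W_0$ and $W_1$ are disjoint compact sets, at some
distance $\eta>0$.

Choose $n,n'\in B$ with $n-n'\notin\{0,b,-b\}$ and $\|(n-n')\alpha\|<\eta$. Then
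$T^{-n}W_0\cap T^{-n'}W_1=\emptyset$. This contradicts independence on the four
distinct times $n,n+b,n',n'+b$.
\end{proof}

For $d\ge2$ our proof relies on nilsystems, and it leaves the following open.

\begin{ques}
Does Theorem \ref{fibres} hold for minimal actions of every countably infinite
abelian group, if $d$-rich sets are defined by sums of distinct generators?
\end{ques}

\appendix
\section{General group actions in order one}\label{app}

Let $G$ be a countably infinite group acting minimally on a compact metric space
$X$, and let $\pi:X\to X_{eq}$ be the maximal equicontinuous factor. It has a
unique invariant measure. Independence sets $F\subset G$ and IT-tuples are
defined as before, with $g^{-1}U$ in place of $T^{-n}U$. The following theorem
was proved in \cite{LXZ} under the additional local Bronstein condition.

\begin{theorem}\label{groups}
Suppose that $(X,G)$ has an invariant measure. Then there is a dense $G_\delta$
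subset of $X_{eq}$ of full measure over which every finite tuple in a fibre of
$\pi$ is an IT-tuple. If $X$ has no essential IT-tuple of length $k+1$, then
$\pi$ is regular $j$-to-one and almost $j'$-to-one for some $j'\le j\le k$, and
$X$ has at most $j$ ergodic measures.
\end{theorem}

For amenable $G$ an invariant measure always exists. So a minimal action of an
amenable group without essential IT-tuples of some length is almost
finite-to-one over $X_{eq}$, as conjectured in \cite{HLSY21}. The case $k=1$ is
due to Glasner \cite{G18} and to Fuhrmann, Glasner, J\"ager and Oertel
\cite{FGJO}.

\begin{proof}
Fix an ergodic measure $\mu$, and let $\phi:(X,\mu)\to(Z,m)$ be its maximal
factor with discrete spectrum. Thus $L^2(m)$ is identified with the closed span
of the finite dimensional invariant subspaces of $L^2(\mu)$. By Mackey's theorem
\cite{M} we may take $Z=K/H$, where $K$ is a compact metrizable group, $H$ is a
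closed subgroup, $G$ acts through a homomorphism $G\to K$ with dense image, and
$m$ is the $K$-invariant measure. Define $f_A$ and $S(A)$ as in Section
\ref{sec-rec}.

\medskip
\noindent{\bf Step 1.} \emph{If $W$ is Borel, $U$ is open and
$\pi(W)\subset\pi(U)$, then $S(W)\subset S(U)$.}

As in Lemma \ref{shadow}, the support $J$ of the graph measure of $\phi$ is
minimal. The extension $J\to X$ is distal, hence open, so $x\mapsto J_x$ is
continuous for the Hausdorff metric. This map is equivariant, and $G$ acts
isometrically on the closed subsets of $Z$ once $Z$ is given an invariant metric.
Therefore $J_x$ depends only on $\pi(x)$; for amenable groups this was observed
in \cite{L26}. The rest of the proof of Lemma \ref{shadow} applies unchanged.

\medskip
\noindent{\bf Step 2.} \emph{Let $W_j$ be Borel and $U_j$ open, with
$\mu(W_j)>0$ and $\pi(W_j)\subset\pi(U_j)$ for $j\in[l]$. Then some $g\in G$
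satisfies $\mu(W_j\cap g^{-1}U_j)>0$ for all $j$.}

Consider the continuous nonnegative functions on $K$ given by
\[
h_j(g)=\int f_{W_j}(z)f_{U_j}(gz)\,dm(z),\qquad
v_j(g)=\int f_{W_j}(z)1_{S(W_j)}(gz)\,dm(z).
\]
At the identity $v_j$ equals $\mu(W_j)$, so the open set $O=\bigcap_j\{v_j>0\}$
is nonempty. Let $O'\subset O$ be nonempty and open, and let $j\in[l]$. The
function
\[
D(z)=\int_{O'}f_{W_j}(g^{-1}z)\,dg
\]
is continuous, since its lift to $K$ is a convolution of bounded functions. We
have $\int_{S(W_j)}D\,dm=\int_{O'}v_j\,dg>0$. By Step 1 and \eqref{support},
\[
\int_{O'}h_j\,dg=\int f_{U_j}D\,dm>0.
\]
Thus each set $O\cap\{h_j>0\}$ is open and dense in $O$. Hence
$\int_K\prod_jh_j\,dg>0$.

Let $P$ be the orthogonal projection of $L^2(\mu)^{\otimes l}$ onto the vectors
invariant under the diagonal action of $G$. Singling out any one coordinate, an
invariant vector defines a compact intertwining operator with values in
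$L^2(\mu)$. By the spectral theorem its range lies in $L^2(m)$. So all invariant
vectors lie in $L^2(m)^{\otimes l}$, and on this space $P$ is averaging over $K$.
For $W=\prod_jW_j$ and $U=\prod_jU_j$ we get
\[
\langle1_W,P1_U\rangle=\int_K\prod_jh_j\,dg>0.
\]
The vector $P1_U$ lies in the closed convex hull of the $G$-orbit of $1_U$.
Therefore $\prod_j\mu(W_j\cap g^{-1}U_j)>0$ for some $g\in G$.

\medskip
\noindent{\bf Step 3.} \emph{Construction of independence sets.}

Define $Y_0\subset X_{eq}$ as in the proof of Theorem \ref{fibres}, and let
$x_1,\ldots,x_r$ lie over a point of $Y_0$. We may assume that they are distinct.
If $r=1$, the return times of $x_1$ to a neighborhood form an independence set,
which is infinite by minimality. If $r\ge2$, take pairwise disjoint open
neighborhoods $U_i$ of $x_i$. The set $W=\pi^{-1}(\bigcap_i\pi(U_i))$ has
positive measure.

Suppose that $F\subset G$ is finite and that
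$W_s=W\cap\bigcap_{g\in F}g^{-1}U_{s(g)}$ has positive measure for every
$s:F\to[r]$. Step 2, applied to all pairs $(W_s,U_i)$, gives $g\in G$ with
$\mu(W_s\cap g^{-1}U_i)>0$ for all $s$ and $i$. Since the $U_i$ are disjoint,
$g\notin F$. Starting from $F=\emptyset$ and repeating this step, we obtain an
infinite independence set.

The remaining assertions follow exactly as in Theorem \ref{structure}.
\end{proof}

\end{document}
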